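\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Atp}{\mathrm{Atp}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ld}{\backslash}

\title[Finite Simple G-Loops]{Every Finite Loop Embeds in a Finite Simple G-Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite G-loops, the finite loops which are isomorphic to all their loop isotopes. For each prime $p$, every loop of order $n\ge2$ is a subloop of a simple G-loop of order $p^{6n}$. Hence a universal sentence true in all finite simple G-loops is true in all loops. Every finite group is the automorphism group of a finite simple G-loop, which may be taken to contain any given finite loop. Almost no loops of order $n$ lie in a G-loop of order at most $2^{n^{2/5}}$.

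We also prove an embedding theorem for codes of every length and distance. Each finite partial MDS code embeds in a finite MDS code on whose words a metabelian $p$-group of autotopisms acts regularly. This covers orthogonal Latin squares and Latin hypercubes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A loop $Q$ is a \emph{G-loop} iff, for all $a,b\in Q$, it is isomorphic to the loop given by
\[
x\circ y=(x/a)\cdot(b\ld y)\,.
\]
Equivalently, every loop isotopic to $Q$ is isomorphic to $Q$. Groups have this property, and Bruck \cite{Br} asked for a characterization of the loops which do. The best understood G-loops are the conjugacy closed loops (CC-loops), studied by Goodaire and Robinson \cite{GR}. Their structure is governed by:

\begin{theorem}[Basarab \cite{Bas}]
\label{thm:basarab}
The quotient of a CC-loop by its nucleus is an abelian group.
\end{theorem}

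Thus, a simple CC-loop is a group. Finite CC-loops have the Lagrange property, and those of prime power order have nontrivial center \cite{KKP}. In the power-associative case, Kinyon and Kunen \cite{KK} proved that the quotient in Theorem \ref{thm:basarab} has exponent dividing $12$, and that the order of a finite nonassociative example is a multiple of $16$ or $27$.

One would like to know how much structure comes from the G-loop property alone. If infinite loops are allowed, then this property forces no equations, because of:

\begin{theorem}[Kunen \cite{KunCC}]
\label{thm:kunen}
There is an infinite G-loop containing a copy of every finite loop.
\end{theorem}

Theorem \ref{thm:kunen} says nothing about finite G-loops, and these are subject to real constraints. The table of a G-loop of order $N$ admits a group which is transitive on its $N^2$ cells. A G-loop of prime order is a group (Wilson \cite{Wil}), and so is one of order $3q$, where $q>3$ is prime and $3\nmid q-1$ (Kunen \cite{KunG}). There are finite simple nonassociative G-loops, such as the Bol loops of Nagy \cite{Nag}, but the subloops of those are again Bol loops.

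Our main result (Theorem \ref{thm:main}) is that \emph{every finite loop is a subloop of a finite simple G-loop}. The order of this G-loop can be a power of any given prime; for the prime $2$, its automorphism group can be any given finite group. So, the G-loop property implies no universal sentence beyond those true in all loops, even for loops which are finite and simple (Corollary \ref{coro:universal}). It also does not imply the Lagrange property, or solvability at prime power orders. The G-loops constructed here have exponential size, and no subexponential bound of the form $2^{n^{o(1)}}$ is possible (Theorem \ref{thm:lower}).

Loop tables are a special case of MDS codes, as are sets of mutually orthogonal Latin squares and Latin hypercubes. Partial structures of these kinds embed in finite complete ones, by Evans \cite{Ev} for Latin squares, Lindner \cite{Lin} for orthogonal squares, and Potapov \cite{Pot} in general. Those theorems assert no symmetry of the completion. Codes with a transitive group of autotopisms have been studied separately, by Krotov and Potapov \cite{KP} and by Keita and Shapiro \cite{KS}. In Theorem \ref{thm:codes}, we show that \emph{every finite partial MDS code embeds in a finite MDS code with a regular group of autotopisms}.

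We set up notation in \S\ref{sec:cells}. In \S\ref{sec:triads}, we attach a G-loop to any cycle of three bilinear maps; this already embeds each finite loop in a finite G-loop. The normal subloops and automorphisms of these loops are treated in \S\S\ref{sec:cong},\ref{sec:nuclei}, and the main result is proved in \S\ref{sec:simple}. In \S\ref{sec:orders}, we bound the number of G-loops of a given order; only that section depends on substantial outside results. General codes need a different construction, which is given in \S\ref{sec:codes}.

\section{Codes, Cells, and Autotopisms}
\label{sec:cells}

\begin{definition}
Let $1\le t\le k$, let $X_1,\dots,X_k$ be finite sets, and let $\emptyset\ne C\subseteq X_1\times\dots\times X_k$.
\begin{itemize}
\item[1.] $C$ is a \emph{partial $(k,t)$-code} iff no two distinct words of $C$ agree in $t$ positions. It is a \emph{$(k,t)$-code}, or an \emph{MDS code}, iff in addition every choice of letters in $t$ positions occurs in some word.
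\item[2.] An \emph{embedding} of $C$ in $C'\subseteq X_1'\times\dots\times X_k'$ is a tuple of injections $X_i\to X_i'$ taking $C$ into $C'$. It is an \emph{isotopism} iff these maps are bijections and take $C$ onto $C'$.
\item[3.] $\Atp(C)$ is the group of \emph{autotopisms}, that is, isotopisms from $C$ to itself. $C$ is \emph{transitive} iff $\Atp(C)$ is transitive on the words of $C$.
\end{itemize}
\end{definition}

A $(3,2)$-code is a \emph{Latin square}. Its words are called \emph{cells}, and the letters in the three positions are \emph{rows}, \emph{columns}, and \emph{symbols}. A \emph{congruence} of a Latin square consists of equivalence relations on the rows, the columns, and the symbols, such that two cells which are equivalent in two positions are also equivalent in the third.

If $S$ is a finite subset of a loop and $1\in S$, put
\[
C(S)=\{(x,y,z)\in S^3: xy=z\}\,.
\]
In the other direction, a cell $e=(e_1,e_2,e_3)$ of a Latin square $C$ determines a loop $C_e$ on the set of symbols. Label each row by its symbol in column $e_2$, and each column by its symbol in row $e_1$; then $C$ becomes the table of a loop with identity $e_3$. So, there is an isotopism from $C$ to $C(C_e)$ which fixes all symbols and takes $e$ to $(1,1,1)$.

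The next lemma is standard; for (3), see also \cite{KP}.

\begin{lemma}
\label{lem:dict}
Let $e$ be a cell of a Latin square $C$ of order greater than $1$.
\begin{itemize}
\item[1.] If $(\varphi_1,\varphi_2,\varphi_3)$ embeds $C(S)$ in $C$ and takes $(1,1,1)$ to $e$, then the injection $\varphi_3:S\to C_e$ preserves $1$ and all equations $xy=z$ among elements of $S$.
\item[2.] $\Aut(C_e)$ is the stabilizer of $e$ in $\Atp(C)$, acting on the symbols.
\item[3.] $C_e$ is a G-loop iff $C$ is transitive. In that case, the loops $C_{e'}$, for $e'\in C$, are all isomorphic.
\item[4.] If every congruence of $C$ is either equality or the total relation on the symbols, then $C_e$ is simple.
\end{itemize}
\end{lemma}

\begin{proof}
WLOG $C=C(C_e)$ and $e=(1,1,1)$. In (1), we have $\varphi_1(x)\varphi_2(y)=\varphi_3(xy)$, and taking $y=1$ or $x=1$ gives $\varphi_1=\varphi_3=\varphi_2$. By the same argument, the isotopisms between two loop tables which preserve $(1,1,1)$ are the triples $(\varphi,\varphi,\varphi)$ with $\varphi$ an isomorphism. This gives (2), and shows that $C_e\cong C_{e'}$ iff some autotopism takes $e$ to $e'$. Up to isomorphism, the $C_{e'}$ are exactly the loops isotopic to $C_e$, so (3) follows. For (4), the partition of $C_e$ into the cosets of a normal subloop, used in all three positions, is a congruence of $C$.
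\end{proof}

\section{Triads}
\label{sec:triads}

Fix a prime $p$. Through \S\ref{sec:simple}, vector spaces are finite dimensional over $\FF_p$, and the subscripts $1,2,3$ are read modulo $3$.

\begin{definition}
A \emph{triad} $T$ consists of vector spaces $T_1,T_2,T_3$, not all zero, and three bilinear products
\[
T_1\times T_2\to T_3\qquad T_2\times T_3\to T_1\qquad T_3\times T_1\to T_2\,,
\]
written as juxtaposition. Put $A=T_1\oplus T_2\oplus T_3$. We regard each $T_j$ as a subspace of $A$, and write $a_j$ for the component of $a\in A$ in $T_j$. Let $\Lambda(T)$ be the set of all $(a,b,c)\in A^3$ such that
\begin{align}
a_1+b_1+c_1&=b_2c_3\tag{E1}\\
a_2+b_2+c_2&=c_3a_1\tag{E2}\\
a_3+b_3+c_3&=a_1b_2\,.\tag{E3}
\end{align}
\end{definition}

These equations keep their form under the simultaneous rotations $a\to b\to c\to a$ and $1\to2\to3\to1$. The words ``by symmetry'' will always refer to this.

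If only one product is nonzero, then the equations describe a central extension of an abelian group, of the kind used for CC-loops in (\cite{KK}, \S7). The quadratic codes of \cite{KP} are also central extensions, and the shears in Lemma \ref{lem:regular} below are like the ones used there. The new point is that the three equations feed into one another in a cycle. This can destroy every proper quotient, but it does not destroy the autotopisms.

\begin{lemma}
\label{lem:latin}
$\Lambda(T)$ is a Latin square of order $|A|$. For each symbol $c$ and all $u\in T_1$, $v\in T_2$, there is a cell $(a,b,c)$ with $a_1=u$ and $b_2=v$.
\end{lemma}

\begin{proof}
Given $a$ and $b$, (E3) determines $c_3$, and then (E1) and (E2) determine $c_1$ and $c_2$. By symmetry, any two of $a,b,c$ determine the third. For the last statement, put $a_3=0$, and solve (E1), (E2), (E3) for $b_1$, $a_2$, $b_3$, respectively.
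\end{proof}

\begin{lemma}
\label{lem:regular}
For each cell $\kappa=(f,g,h)$ of $\Lambda(T)$, the maps
\begin{align*}
a&\mapsto a+f+h_3a_1+a_1g_2\\
b&\mapsto b+g+b_2h_3+f_1b_2\\
c&\mapsto c+h+g_2c_3+c_3f_1
\end{align*}
form an autotopism $\sigma_\kappa$ which takes $(0,0,0)$ to $\kappa$. The $\sigma_\kappa$ form a $p$-group of nilpotency class at most $2$, acting regularly on the cells.
\end{lemma}

\begin{proof}
The first map translates $a_1$ by $f_1$, and translates $a_2,a_3$ by functions of $a_1$, so it is a permutation. By symmetry, so are the others. If $(a',b',c')$ is the image of a cell $(a,b,c)$, then
\[
a_3'+b_3'+c_3'=a_1b_2+f_1g_2+a_1g_2+f_1b_2=(a_1+f_1)(b_2+g_2)=a_1'b_2'\,.
\]
This is (E3), and (E1), (E2) follow by symmetry.

If $\kappa'=(f',g',h')$, then $\sigma_\kappa\sigma_{\kappa'}$ (with $\sigma_{\kappa'}$ applied first) takes the row $a$ to
\[
a+(f'+f+h_3f_1'+f_1'g_2)+(h_3+h_3')a_1+a_1(g_2+g_2')\,.
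\]
By this and symmetry, $\sigma_\kappa\sigma_{\kappa'}=\sigma_{\kappa''}$, where $\kappa''=\sigma_\kappa(\kappa')$. So we have a regular group, of order $|A|^2$. The map $\sigma_\kappa\mapsto f_1+g_2+h_3$ is a homomorphism into $A$. An element of its kernel is a translation which does not change $a_1,b_2,c_3$, and hence commutes with every $\sigma_{\kappa'}$.
\end{proof}

Let $L(T)$ be the loop determined by $\Lambda(T)$ and the cell $(0,0,0)$. It is a G-loop by Lemmas \ref{lem:dict}(3) and \ref{lem:regular}. Carrying out the labeling of \S\ref{sec:cells}, we find that $L(T)$ is the set $A$ with the product
\begin{equation}
\label{eq:loop}
\begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix}\circ
\begin{pmatrix}y_1\\y_2\\y_3\end{pmatrix}=
\begin{pmatrix}
x_1+y_1-y_2(x_3+x_1y_2)\\
x_2+y_2-(y_3+x_1y_2)x_1\\
x_3+y_3+x_1y_2
\end{pmatrix}.
\end{equation}

\begin{theorem}
\label{thm:embed}
Let $S$ be an $n$-element subset of a loop, with $1\in S$. Then there are a G-loop $L$ of order $p^{3n}$ and an injection $S\to L$ which preserves $1$ and all equations $xy=z$ among elements of $S$. In particular, every loop of order $n$ is a subloop of a G-loop of order $p^{3n}$.
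\end{theorem}

\begin{proof}
Let $T_j$ have basis $\{e_j(x):x\in S\}$. For each $(x,y,z)\in C(S)$, put
\begin{equation}
\label{eq:table}
e_1(x)e_2(y)=e_3(z)\qquad e_2(y)e_3(z)=e_1(x)\qquad e_3(z)e_1(x)=e_2(y)\,,
\end{equation}
and let all other products of basis vectors be $0$. This is consistent, since any two of $x,y,z$ determine the third. For $a=e_1(x)$, $b=e_2(y)$, $c=e_3(z)$, the equations (E1)--(E3) are exactly \eqref{eq:table}. So $(e_1,e_2,e_3)$ embeds $C(S)$ in $\Lambda(T)$. Now apply Lemmas \ref{lem:regular} and \ref{lem:dict}(1)(3).
\end{proof}

\section{Congruences}
\label{sec:cong}

\begin{definition}
Let $T$ be a triad.
\begin{itemize}
\item[1.] $T$ is \emph{nondegenerate} iff for each $j$, the products $T_jT_{j+1}$ span $T_{j+2}$, and no nonzero $s\in T_j$ satisfies $sT_{j+1}=0$ or $T_{j-1}s=0$.
\item[2.] An \emph{ideal} of $T$ is a triple of subspaces $I_j\le T_j$ such that $I_jT_{j+1}\subseteq I_{j+2}$ and $T_jI_{j+1}\subseteq I_{j+2}$ for each $j$.
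\item[3.] $T$ is \emph{simple} iff its only ideals are $0$ and $T$.
\end{itemize}
\end{definition}

For $t\in T_3$, the map
\begin{equation}
\label{eq:nuclear}
(a,b,c)\mapsto(a+t,\ b-t,\ c)
\end{equation}
is an autotopism of $\Lambda(T)$. By symmetry, so are $(a,b,c)\mapsto(a,b+t,c-t)$ for $t\in T_1$, and $(a,b,c)\mapsto(a-t,b,c+t)$ for $t\in T_2$. Also, substitution in (E1)--(E3) shows that for $t\in T_3$,
\begin{equation}
\label{eq:move}
(a,b,c)\in\Lambda(T)\quad\Longrightarrow\quad(a+t,\ b,\ c-t-b_2t-ta_1)\in\Lambda(T)\,.
\end{equation}

\begin{lemma}
\label{lem:ideal}
Let $\sim$ be a congruence of $\Lambda(T)$. There is an ideal $I$ of $T$ such that for all symbols $c,c'$:
\begin{itemize}
\item[1.] If $c\sim c'$ and $s\in T_1\oplus T_2$, then $c+s\sim c'+s$.
\item[2.] If $j\in\{1,2\}$ and $t\in T_j$, then $c\sim c+t$ iff $t\in I_j$.
\item[3.] If $t\in I_3$, then $c\sim c+t$.
\end{itemize}
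The definition of $I$ is symmetric, so the corresponding statements hold for rows and columns.
\end{lemma}

\begin{proof}
For (1), let $c\sim c'$ and $t\in T_1$. Take cells $(a,b,c)$ and $(a',b,c')$ in one column; then $a\sim a'$. Now $(a,b-t,c+t)$ and $(a',b-t,c'+t)$ are cells, so $c+t\sim c'+t$. For $t\in T_2$, use two cells in one row instead.

Next, fix $t\in T_3$. By \eqref{eq:nuclear}, $a\sim a+t$ iff $b\sim b-t$, for every row $a$ and every column $b$. So if translation by $t$ takes one row or one column to an equivalent one, then it does so for all rows and all columns. Let $I_3$ be the set of such $t$. It is closed under addition, and hence is a subspace. Define $I_1$ (using columns and symbols) and $I_2$ (using symbols and rows) by symmetry. Then (2) holds.

Now let $t\in I_3$. By \eqref{eq:move} and Lemma \ref{lem:latin},
\[
c\sim c-t-vt-tu\qquad\text{for all }c\in A,\ u\in T_1,\ v\in T_2\,.
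\]
The case $u=v=0$ gives (3). Comparing that case with the cases $u=0$ and $v=0$, and using (2), we get $vt\in I_1$ and $tu\in I_2$. By symmetry, $I$ is an ideal.
\end{proof}

\begin{theorem}
\label{thm:simple}
If $T$ is nondegenerate and simple, then $L(T)$ is a simple loop.
\end{theorem}

\begin{proof}
Let $\sim$ be a congruence of $\Lambda(T)$, with ideal $I$. If $I=T$, then all symbols are equivalent by Lemma \ref{lem:ideal}(2)(3). So assume that $I=0$. By Lemma \ref{lem:dict}(4), it is enough to show that equivalent symbols are equal.

Let $c\sim c'$, and put $d=c'-c$. For $u\in T_1$, let $(u,b,c)$ and $(u,b',c')$ be the cells in row $u$ with these symbols. Then $b\sim b'$, and (E2) gives
\begin{equation}
\label{eq:diff}
b_2'-b_2=d_3u-d_2\,.
\end{equation}
For $t\in T_3$, apply \eqref{eq:move} to both cells. The resulting cells share a row and have equivalent columns, so
\[
c-t-b_2t-tu\ \sim\ c'-t-b_2't-tu\,.
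\]
Adding $b_2t+tu$, as we may by Lemma \ref{lem:ideal}(1), we get
\[
c-t\ \sim\ c'-t+d_2t-(d_3u)t\,.
\]
This holds for every $u$, including $u=0$. Hence $(d_3u)t\in I_1=0$ for all $u$ and $t$, by Lemma \ref{lem:ideal}(2). Using nondegeneracy twice, $d_3=0$.

Thus, equivalent symbols have the same third component. By symmetry, equivalent columns have the same second component, so \eqref{eq:diff} yields $d_2=0$. Then $d\in T_1$, and so $d\in I_1=0$.
\end{proof}

\begin{example}
Let each $T_j$ be $\FF_p$, with the field multiplication for all three products. This triad is nondegenerate and simple, so \eqref{eq:loop} defines a simple G-loop of order $p^3$. It is not a group, since no group of this order is simple. Table \ref{table:eight} shows the case $p=2$, with $x$ coded as $x_1+2x_2+4x_3$.
\end{example}

\begin{table}[htb]
\[
\begin{array}{c|cccccccc}
\circ&0&1&2&3&4&5&6&7\\ \hline
0&0&1&2&3&4&5&6&7\\
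1&1&0&4&5&7&6&2&3\\
2&2&3&0&1&6&7&4&5\\
3&3&2&6&7&5&4&0&1\\
4&4&5&7&6&0&1&3&2\\
5&5&4&1&0&3&2&7&6\\
6&6&7&5&4&2&3&1&0\\
7&7&6&3&2&1&0&5&4
\end{array}
\]
\caption{A simple G-loop of order 8}
\label{table:eight}
\end{table}

\section{Nuclei and Automorphisms}
\label{sec:nuclei}

The autotopisms of a loop which are trivial in a given position correspond to the elements of one of its three nuclei. We compute these first, and then use them to recover $T$ from $\Lambda(T)$.

\begin{lemma}
\label{lem:nuclei}
If $T$ is nondegenerate, then the autotopisms of $\Lambda(T)$ which fix every symbol are exactly the maps \eqref{eq:nuclear}.
\end{lemma}

\begin{proof}
Write such an autotopism as $(a,b,c)\mapsto(a+\delta(a),b+\varepsilon(b),c)$. For all $a,b\in A$, with $c_3=a_1b_2-a_3-b_3$, the equations (E1) and (E2) give
\begin{align}
\delta(a)_1+\varepsilon(b)_1&=\varepsilon(b)_2\,c_3\label{eq:n1}\\
\delta(a)_2+\varepsilon(b)_2&=c_3\,\delta(a)_1\,.\label{eq:n2}
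\end{align}
For $t\in T_3$, compare $a=-t$ with $a=0$ in \eqref{eq:n1}. This shows that $\varepsilon(b)_2\,t$ does not depend on $b$, so $\varepsilon(b)_2$ is a constant $s$ by nondegeneracy. Next, take $a=u\in T_1$ and $b=v\in T_2$, to get
\[
s(uv)=\delta(u)_1+\varepsilon(v)_1\,.
\]
The right side is a function of $u$ plus a function of $v$, and it vanishes when $u=0$ or $v=0$. So it vanishes identically. The $uv$ span $T_3$, and therefore $s=0$.

Now compare $b=-t$ with $b=0$ in \eqref{eq:n2}. We get $t\,\delta(a)_1=0$ for all $t\in T_3$, so $\delta(a)_1=0$. Then \eqref{eq:n1} and \eqref{eq:n2} give $\varepsilon(b)_1=0$ and $\delta(a)_2=0$. Finally, (E3) gives $\delta(a)_3+\varepsilon(b)_3=0$ for all $a,b$, so these two terms are constant.
\end{proof}

Let $\Aut(T)$ be the group of all $g=g_1\oplus g_2\oplus g_3$, where the $g_j$ are linear permutations of the $T_j$ which together preserve the three products. Each such $g$ gives an autotopism $(g,g,g)$ of $\Lambda(T)$ fixing $(0,0,0)$.

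\begin{theorem}
\label{thm:aut}
If $T$ is nondegenerate, then $\Aut(L(T))=\Aut(T)$.
\end{theorem}

\begin{proof}
Let $(\varphi,\psi,\chi)$ be an autotopism fixing $(0,0,0)$. It normalizes the group of autotopisms which are trivial in any one position. By Lemma \ref{lem:nuclei} and symmetry, there are additive, hence linear, permutations $g_j$ of $T_j$ such that for $t\in T_j$,
\begin{align*}
\varphi(a+t)&=\varphi(a)+g_jt\quad(j=2,3)\\
\psi(b+t)&=\psi(b)+g_jt\quad(j=3,1)\\
\chi(c+t)&=\chi(c)+g_jt\quad(j=1,2)\,.
\end{align*}
Given $u\in T_1$, $v\in T_2$, $w\in T_3$, take a cell with $a_1=u$, $b_2=v$, $c_3=w$. Then $a_3+b_3=uv-w$, so (E3) for the image of this cell reads
\[
\varphi(u)_3+\psi(v)_3+\chi(w)_3+g_3(uv-w)=\varphi(u)_1\,\psi(v)_2\,.
\]
Setting two of $u,v,w$ equal to $0$, we get $\varphi(u)_3=0$, $\psi(v)_3=0$, and $\chi(w)_3=g_3w$. By symmetry, $\varphi(u)=g_1u$, $\psi(v)=g_2v$, and $\chi(w)=g_3w$. Hence $\varphi=\psi=\chi=g_1\oplus g_2\oplus g_3$. The last displayed equation now says that $g_3(uv)=(g_1u)(g_2v)$, and the other two products are preserved by symmetry. Apply Lemma \ref{lem:dict}(2).
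\end{proof}

\section{Simple G-Loops}
\label{sec:simple}

We now enlarge the triad of Theorem \ref{thm:embed} so that it becomes simple and has no unwanted automorphisms. Let $Q$ be a finite loop, and let $\Gamma$ be a finite group acting on $Q$ by automorphisms, not necessarily faithfully.

For some $m\ge1$, list $\Gamma$ as $\gamma_1,\dots,\gamma_m$ with $\gamma_1=1$, and list $Q$ as $q_0,\dots,q_m$; repetitions are allowed. Let $\Gamma$ act on $Y=\Gamma\times\{0,\dots,m\}$ by left multiplication on the first factor. For $\alpha=(\gamma,i)\in Y$, put $\bar\alpha=\gamma q_i$. Then $\alpha\mapsto\bar\alpha$ maps $Y$ onto $Q$ and commutes with $\Gamma$. Following the method of Frucht \cite{Fr}, make $Y$ a directed graph with the arcs
\[
(\gamma,i-1)\to(\gamma,i)\qquad\quad(\gamma,0)\to(\gamma\gamma_i,i)\qquad\quad(\gamma\in\Gamma,\ 1\le i\le m)\,.
\]
Every vertex is an end of some arc.

\begin{lemma}
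\label{lem:graph}
The automorphism group of this directed graph is $\Gamma$.
\end{lemma}

\begin{proof}
Clearly $\Gamma$ acts faithfully by automorphisms. Call $i$ the level of $(\gamma,i)$. It is the length of the longest directed path ending there, so any automorphism has the form $(\gamma,i)\mapsto(\pi_i(\gamma),i)$. For $i\ge1$, the only arc into $(\gamma,i)$ from level $i-1$ starts at $(\gamma,i-1)$, so all $\pi_i$ equal $\pi_0$. The only arc into $(\gamma_i,i)$ from level $0$ starts at $(1,0)$, so $\pi_0(\gamma_i)=\pi_0(1)\gamma_i$. Thus $\pi_0$ is left multiplication by $\pi_0(1)$.
\end{proof}

Let $T_j=B_j\oplus D_j$, where $B_j$ has basis $\{e_j(x):x\in Q\}$ and $D_j$ has basis $\{e_j(\alpha):\alpha\in Y\}$. For $s\in T_j$ and $z\in Q\cup Y$, write $s[z]$ for the coefficient of $e_j(z)$ in $s$. Define the products $B_j\times B_{j+1}\to B_{j+2}$ by \eqref{eq:table}, with $S=Q$. Put
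\begin{align}
e_j(\alpha)\,e_{j+1}(\alpha)&=e_{j+2}(\alpha)&&\text{for }j=1,2,3\tag{P1}\\
e_j(\bar\alpha)\,e_{j+1}(\alpha)&=e_{j+2}(\alpha)&&\text{for }j=2,3\tag{P2}\\
e_j(\alpha)\,e_{j+1}(\beta)&=e_{j+2}(\bar\alpha)&&\text{for }j=2,3\text{ and }\alpha\to\beta\,,\tag{P3}
\end{align}
and let all remaining products of basis vectors be $0$. Note that
\[
D_jB_{j+1}=0\qquad B_jD_{j+1}\subseteq D_{j+2}\qquad B_1D_2=0\,.
\]
Also, in each product $B_j\times B_{j+1}\to B_{j+2}$, multiplication by a basis vector on either side is a bijection of bases. Permuting the basis vectors gives a faithful action of $\Gamma$ on $T$ by automorphisms.

\begin{lemma}
\label{lem:gadget}
$T$ is nondegenerate and simple.
\end{lemma}

\begin{proof}
The products span, by \eqref{eq:table} and (P1). Suppose that $s\in T_j$ and $sT_{j+1}=0$. From $s\,e_{j+1}(1)=0$, where $1$ is the identity of $Q$, we get $s\in D_j$. Then $s\,e_{j+1}(\alpha)$ has $D$-component $s[\alpha]e_{j+2}(\alpha)$, so $s=0$. Likewise, if $T_{j-1}s=0$, then the $B$-component of $e_{j-1}(1)s$ shows that $s\in D_j$, and the $D$-components of the $e_{j-1}(\alpha)s$ show that $s=0$. So $T$ is nondegenerate.

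Let $I$ be a nonzero ideal. By nondegeneracy, $I_2$ or $I_3$ is nonzero. If $j\in\{2,3\}$ and $0\ne s\in I_j\cap B_j$, choose $\alpha$ with $s[\bar\alpha]\ne0$; then (P2) puts $e_{j+2}(\alpha)$ in $I_{j+2}$. So in any case, there are $j$, $s\in I_j$, and $\alpha\in Y$ with $s[\alpha]\ne0$. If $j=3$, then $e_2(\alpha)s\in I_1$ has the same coefficient at $\alpha$, so WLOG $j\in\{1,2\}$. Then $s\,e_2(\alpha)$ or $e_1(\alpha)s$, respectively, is $s[\alpha]e_3(\alpha)$. By (P1), $e_j(\alpha)\in I_j$ for all $j$.

Since $\alpha$ is an end of an arc, (P3) puts some $e_1(x)$, with $x\in Q$, in $I_1$. By \eqref{eq:table}, $B_3\subseteq I_3$, and then $B_j\subseteq I_j$ for all $j$. Now (P2) gives $D_1\subseteq I_1$, and (P1) gives $D_j\subseteq I_j$ for all $j$. Thus $I=T$.
\end{proof}

\begin{lemma}
\label{lem:rigid}
If $p=2$ and $|Q|$ is even, then $\Aut(T)=\Gamma$.
\end{lemma}

\begin{proof}
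Define the \emph{rank} of $u\in T_1$ to be the dimension of $uT_2$, and the rank of $v\in T_2$ to be the dimension of $T_1v$. The product $T_1\times T_2\to T_3$ is the direct sum of \eqref{eq:table} and the coordinatewise product (P1). So for $b\in B_1$ and $d\in D_1$, the rank of $b+d$ is the rank of $b$ plus the number of nonzero coefficients of $d$. If $b\ne0$, then all $b\,e_2(x)$, for $x\in Q$, are nonzero. If $b$ has rank $1$, then they are all equal, since $p=2$. The support of $b$ is then invariant under all right multiplications of $Q$, so $b=\sum_{x\in Q}e_1(x)$. The mirror argument applies to $T_2$.

Thus, for $j=1,2$, an element of rank $1$ in $T_j$ is either some $e_j(\alpha)$ or $\omega_j=\sum_{x\in Q}e_j(x)$. Now $\omega_1\omega_2=0$, because $|Q|$ is even, and $\omega_1e_2(\alpha)=e_1(\alpha)\omega_2=0$. Hence the pairs $(u,v)\in T_1\times T_2$ of elements of rank $1$ with $uv\ne0$ are exactly the pairs $(e_1(\alpha),e_2(\alpha))$.

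Let $g\in\Aut(T)$. By the above and (P1), there is a permutation $\pi$ of $Y$ with $g_je_j(\alpha)=e_j(\pi\alpha)$ for all $j$ and $\alpha$. For $\alpha\ne\beta$, we have $e_2(\alpha)e_3(\beta)\ne0$ iff $\alpha\to\beta$. So $\pi\in\Gamma$ by Lemma \ref{lem:graph}, and WLOG $\pi$ is the identity.

The subspace $B_2=\{v\in T_2:D_1v=0\}$ is invariant under $g$, and hence so is $B_3$, the span of $T_1B_2$. For $j\in\{2,3\}$ and $b\in B_j$, applying $g$ to the equation $b\,e_{j+1}(\alpha)=b[\bar\alpha]e_{j+2}(\alpha)$ gives $(g_jb)[\bar\alpha]=b[\bar\alpha]$ for all $\alpha$. So $g_2$ and $g_3$ are the identity, and then so is $g_1$, by nondegeneracy.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $Q$ be a loop of finite order $n\ge2$.
\begin{itemize}
\item[1.] For every prime $p$, $Q$ is a subloop of a simple G-loop of order $p^{6n}$.
\item[2.] Let a finite group $\Gamma$ act on $Q$ by automorphisms. Then $Q$ is a subloop of a finite simple G-loop $L$, of order a power of $2$, such that $\Aut(L)\cong\Gamma$, and $\Aut(L)$ induces the given action on $Q$.
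\end{itemize}
\end{theorem}

\begin{proof}
With $T$ as above, $(e_1,e_2,e_3)$ embeds $C(Q)$ in $\Lambda(T)$, just as in Theorem \ref{thm:embed}. Let $e$ be the image of $(1,1,1)$, and let $L=\Lambda(T)_e$. By Lemmas \ref{lem:dict} and \ref{lem:regular}, $L$ is a G-loop isomorphic to $L(T)$, and $e_3$ embeds $Q$ in $L$. By Lemma \ref{lem:gadget} and Theorem \ref{thm:simple}, $L$ is simple.

For (1), take $\Gamma$ trivial and $m=n-1$, so that each $T_j$ has dimension $2n$.

For (2), take $p=2$. Replacing $Q$ by $Q\times\ZZ_2$, with $\Gamma$ acting trivially on $\ZZ_2$, we may assume that $|Q|$ is even. The group $\Gamma$ fixes $e$, so it acts faithfully on $L$ by automorphisms, and $\gamma e_3(x)=e_3(\gamma x)$. By Theorem \ref{thm:aut} and Lemma \ref{lem:rigid}, $|\Aut(L)|=|\Aut(L(T))|=|\Gamma|$. Hence $\Aut(L)=\Gamma$.
\end{proof}

For odd $p$, changing the sign in two of the $T_j$ is an automorphism of every triad, which is why (2) uses $p=2$. Taking the trivial action in (2), we get:

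\begin{corollary}
Every finite group is the automorphism group of a finite simple G-loop containing any given finite loop.
\end{corollary}

\begin{corollary}
\label{coro:universal}
Fix a prime $p$. If a universal sentence in the language $\{\cdot,\ld,/,1\}$ holds in all finite simple G-loops of $p$-power order, then it holds in all loops.
\end{corollary}

\begin{proof}
Suppose that the sentence fails at some tuple in some loop. Let $S$ consist of $1$ and the values at this tuple of all subterms of the sentence. An equation $x\ld z=y$ or $z/y=x$ is equivalent to $xy=z$. So by Theorem \ref{thm:embed}, the sentence fails in a finite loop of order at least $2$. It then fails in every loop containing that one, and Theorem \ref{thm:main}(1) applies.
\end{proof}

\section{Orders}
\label{sec:orders}

Although finite G-loops contain all finite loops, there are very few of them. Logarithms are to base $2$, and loops and groups are counted up to isomorphism. We use the following, whose proof depends on the classification of finite simple groups.

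\begin{theorem}[Lubotzky \cite{Lub}]
\label{thm:lub}
There is a constant $c$ such that the number of groups of order $M$ which can be generated by $d$ elements is at most $M^{cd\log M}$.
\end{theorem}

The next lemma is well known.

\begin{lemma}
\label{lem:gens}
A transitive permutation group $G$ on a finite set $\Omega$, with $|\Omega|\ge2$, has a transitive subgroup generated by $O(\log|\Omega|)$ elements.
\end{lemma}

\begin{proof}
Let $H\le G$ have $r+1$ orbits. At least $r$ of them have size at most $|\Omega|/2$, and a random $g\in G$ fails to preserve such an orbit with probability at least $1/2$. So some $g$ fails to preserve at least $r/2$ orbits. Each of these is merged with another orbit in $\langle H,g\rangle$, so $\langle H,g\rangle$ has at most $3r/4+1$ orbits. Start with $H=1$, and repeat.
\end{proof}

\begin{theorem}
\label{thm:count}
For $N\ge2$, the number of G-loops of order $N$ is at most $2^{O(\log^5N)}$.
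\end{theorem}

\begin{proof}
A proper subloop of a finite loop has at most half its order. So a loop $L$ of order $N$ is generated by at most $\log N$ elements, and $|\Aut(L)|\le N^{\log N}$. By Lemma \ref{lem:dict}(2), $|\Atp(C(L))|\le M:=N^{2+\log N}$.

If $L$ is a G-loop, then Lemmas \ref{lem:dict}(3) and \ref{lem:gens} give a subgroup $G\le\Atp(C(L))$ which is transitive on the cells and has $d=O(\log N)$ generators. Let $G_1,G_2,G_3$ be the stabilizers in $G$ of the row, column, and symbol of one cell. Then $C(L)$ is isotopic to $\{(gG_1,gG_2,gG_3):g\in G\}$, and the isotopy class of a G-loop determines its isomorphism class. By Theorem \ref{thm:lub}, there are at most $M^{1+cd\log M}$ choices for $G$, and each $G$ has at most $M^{\log M}$ subgroups. Since $\log M=O(\log^2N)$, the bound follows.
\end{proof}

\begin{theorem}
\label{thm:lower}
Every loop of order $n$ embeds in a G-loop of order $8^n$. The proportion of loops of order $n$ which embed in a G-loop of order at most $2^{n^{2/5}}$ tends to $0$ as $n\to\infty$.
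\end{theorem}

\begin{proof}
The first statement is Theorem \ref{thm:embed} with $p=2$. For the second, put $N=2^{n^{2/5}}$. By Theorem \ref{thm:count}, there are at most $2^{O(n^2)}$ G-loops of order at most $N$. Each has at most $N^{\log n}$ subloops of order $n$, since such a subloop has at most $\log n$ generators. This accounts for at most $2^{O(n^2)}$ loops.

On the other hand, there are at least $(n!)^{2n}n^{-n^2}$ Latin squares on a fixed $n$-element set (\cite{LW}, Theorem 17.2). Each isotopy class contains at most $(n!)^3$ of them, and includes a loop table. So there are at least $2^{(1-o(1))n^2\log n}$ loops of order $n$.
\end{proof}

We do not know whether the exponent $2/5$ can be raised to $1$.

\section{MDS Codes}
\label{sec:codes}

We now treat partial $(k,t)$-codes for all $k$ and $t$. There are two steps. The first represents the words by vectors and the letters by cosets of subspaces. Spans of differences of basis vectors are a familiar device for this; compare the embedding of partial linear spaces in translation nets by Moorhouse and Williford \cite{MW}, where the parallel classes are not prescribed. In our setting, different letters in the same position get different subspaces, so the result is not yet a code. The second step constructs a nonabelian group in which the letters in each position become cosets of a single subgroup.

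\begin{lemma}
\label{lem:linear}
Let $C\subseteq X_1\times\dots\times X_k$ be a partial $(k,t)$-code, and let $p$ be a prime. There are a finite field $K$ of characteristic $p$, identifications of the $X_i$ with subsets of $K$, a $K$-space $R$ of some finite dimension $td$, vectors $e_x\in R$ $(x\in C)$, nonzero linear functionals $\lambda_1,\dots,\lambda_k$ on $R$, and subspaces $M(i,a)\le R$ of codimension $d$ $(1\le i\le k,\ a\in K)$, such that:
\begin{itemize}
\item[1.] $\lambda_i(e_x)=x_i$, and $\lambda_i$ vanishes on every $M(i,a)$.
\item[2.] $e_x-e_y\in M(i,a)$ whenever $x_i=y_i=a$.
\item[3.] $\bigcap_{i\in I}M(i,a_i)=0$ for every set $I$ of $t$ positions and all $a_i\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=|C|$, $d=m+k$, and $n=\max_i|X_i|$. Choose $K$ with $|K|>td\binom ktn^t$, and identify each $X_i$ with a subset of $K$. Let $R$ have a basis of size $td$ which includes vectors $e_x$ $(x\in C)$ and $f_1,\dots,f_k$. Define $\lambda_i$ to be $x_i$ on $e_x$, $1$ on $f_i$, and $0$ on the other basis vectors. Let $R_0$ be the span of the $e_x$, and let $W\le R^*$ be its annihilator.

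For $a\in X_i$, let $S(i,a)\le R_0$ be the span of the $e_x-e_y$ with $x_i=y_i=a$. Its annihilator $U(i,a)\le R^*$ contains $\lambda_i$ and $W$. We shall choose a list of $d$ functionals from $U(i,a)$, beginning with $\lambda_i$, and let $M(i,a)$ be their common kernel. Then (1) and (2) will hold. For a given $I$ and given $a_i\in X_i$, (3) says that the $t$ lists together form a basis of $R^*$; that is, a certain determinant is nonzero. This determinant is a polynomial of degree at most $td$ in the coordinates of the functionals to be chosen.

We claim that it is not the zero polynomial. A vector in $\bigcap_{i\in I}S(i,a_i)$ has coefficient sum $0$, and is supported on the words $x$ with $x_i=a_i$ for all $i\in I$. There is at most one such word, so the intersection is $0$. Hence the annihilators in $R_0^*$ of these $t$ subspaces span $R_0^*$. Choose a basis of $R_0^*$ from the union of these annihilators. Extend each of its $m$ members by $0$ on the other basis vectors of $R$, and put it in the list of some $i\in I$ for which it annihilates $S(i,a_i)$. These $m$ functionals, together with the $\lambda_i$ for $i\in I$, are independent, as one sees by evaluating at the $f_i$. Together with $W$, they span $R^*$. So they extend to a basis of $R^*$ by elements of $W$. Each list has at most $m+1\le d$ entries so far, and an element of $W$ may go in any list. Thus we can fill all $t$ lists with a basis of $R^*$, which proves the claim.

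The product of all these determinants is a nonzero polynomial of degree less than $|K|$. So one choice of the lists makes all of them nonzero. Each list is then independent, so $M(i,a)$ has codimension $d$. Finally, for $a\in K\setminus X_i$, let $M(i,a)$ be any one of the $M(i,a')$ with $a'\in X_i$.
\end{proof}

\begin{theorem}
\label{thm:codes}
Let $C$ be a partial $(k,t)$-code, and let $p$ be a prime. Then there is a finite metabelian $p$-group $G$, with subgroups $G_1,\dots,G_k$, such that
\[
C'=\{(gG_1,\dots,gG_k):g\in G\}
\]
is a $(k,t)$-code in which $C$ embeds. By left multiplication, $G$ acts on $C'$ as a regular group of autotopisms.
\end{theorem}

\begin{proof}
Use the notation of Lemma \ref{lem:linear}. Let $V$ be the additive group $K^k$, and put $\lambda=(\lambda_1,\dots,\lambda_k):R\to V$. Let $G$ be the set of all functions $V\to R$. For $g\in G$ and $v\in V$, define
\[
(v\cdot g)(w)=g(w-v)\qquad\qquad\pi(g)=\sum_{w\in V}\lambda(g(w))\,.
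\]
Then $\pi:G\to V$ is additive, and $\pi(v\cdot g)=\pi(g)$. Define a product on $G$ by
\[
g\circ h=g+\pi(g)\cdot h\,.
\]
(Group laws of this shape are familiar from the theory of braces \cite{Rump}.) We have $\pi(g\circ h)=\pi(g)+\pi(h)$, so both bracketings of $g\circ h\circ l$ equal
\[
g+\pi(g)\cdot h+(\pi(g)+\pi(h))\cdot l\,.
\]
The zero function is an identity, and each map $h\mapsto g\circ h$ is a permutation. So $G$ is a group, and its order is a power of $p$. It is metabelian, because $\circ$ agrees with $+$ on the kernel of $\pi$.

Next, put
\[
G_i=\{h\in G:h(w)\in M(i,-w_i)\text{ for all }w\in V\}\,.
\]
This set is closed under addition, and under shifts by those $v\in V$ with $v_i=0$. By Lemma \ref{lem:linear}(1), $\pi(h)_i=0$ for $h\in G_i$. Hence $G_i$ is a subgroup of $(G,\circ)$. Its index is $q=|K|^{d|V|}$, while $|G|=q^t$. By Lemma \ref{lem:linear}(3), any $t$ of the $G_i$ intersect trivially. So for each set $I$ of $t$ positions, the map $G\to\prod_{i\in I}G/G_i$ is injective, and therefore bijective. Thus $C'$ is a $(k,t)$-code, and $G$ acts regularly on its words.

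It remains to embed $C$. The left cosets of $G_i$ are given by
\begin{equation}
\label{eq:coset}
g\circ G_i=\{g+h:h(w)\in M(i,\,\pi(g)_i-w_i)\text{ for all }w\in V\}\,.
\end{equation}
For $x\in C$, let $g_x$ take the value $e_x$ at $0$ and vanish elsewhere. Then $\pi(g_x)=x$. If $x_i=y_i=a$, then $g_y-g_x$ takes the value $e_y-e_x\in M(i,a)$ at $0$ and vanishes elsewhere. So $g_y\in g_x\circ G_i$, by \eqref{eq:coset}. We may therefore define $\varphi_i(a)=g_x\circ G_i$, where $x$ is any word with $x_i=a$.

The map $g\mapsto\pi(g)_i$ is onto $K$, is constant on each coset of $G_i$, and takes the value $a$ on $\varphi_i(a)$. If a letter $a\in X_i$ occurs in no word, let $\varphi_i(a)$ be any coset on which this map takes the value $a$. Then each $\varphi_i$ is injective, and $(\varphi_1,\dots,\varphi_k)$ takes $x\in C$ to the word of $C'$ given by $g_x$.
\end{proof}

A set of $r$ mutually orthogonal Latin squares is an $(r+2,2)$-code, and an $r$-dimensional Latin hypercube is an $(r+1,r)$-code. So we have:

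\begin{corollary}
Let $p$ be a prime.
\begin{itemize}
\item[1.] Any $r$ mutually orthogonal Latin squares are subsquares, in the same rows and columns, of $r$ mutually orthogonal Latin squares of $p$-power order which admit a common group of autotopisms acting regularly on the cells.
\item[2.] Every Latin hypercube is a subcube of one of the same dimension, and of $p$-power order, which admits a group of autotopisms acting regularly on the cells.
\end{itemize}
\end{corollary}

\end{document}
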